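# Facility Location with Outliers: The Exact Power of Randomization and Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In facility location with outliers, a strategyproof mechanism places a facility for $n$ agents, and the $z$ farthest agents are dropped from the social cost. Deligkas, Eiben, Klumper, Schäfer and Tsikiridis found the optimal deterministic approximation ratios on the line. We find the optimal randomized ratios for all $n$ and $z$. For total cost and even $n$, the ratio improves from $n/(n-2z)$ to exactly $(n-z)/(n-2z)$. For maximum cost it remains $2$. We also determine the entire consistency–robustness frontier for mechanisms with predictions. The randomized total-cost results extend unchanged to trees and to $(\mathbb R^d,\ell_1)$.

## 1. Model and results

Agents have locations $x=(x_1,\dots,x_n)$ in a metric space $(X,d)$, which is the real line unless stated otherwise. Put $m=n-z$. Except in Theorem 3(b), assume $1\le z<n/2$. Define

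$$\mathrm{cost}_S(y)=\sum_{i\in S}d(y,x_i),\qquad \mathrm{SC}(y,x)=\min_{|S|=m}\mathrm{cost}_S(y),\qquad \mathrm{MC}(y,x)=\min_{|S|=m}\max_{i\in S}d(y,x_i).$$

Let $\mathrm{SC}^*(x)$ and $\mathrm{MC}^*(x)$ be the optimal values over $y$.

A mechanism maps each profile $x$ to a random point $M(x)$.

- It is *truthful* (strategyproof in expectation) if no agent can reduce her expected distance to the facility by misreporting.
- It is *universally truthful* if it is a fixed lottery over deterministic truthful mechanisms.
- It is *$\rho$-approximate* if its expected cost is at most $\rho$ times the optimum on every profile.

A mechanism may also receive a prediction $\hat y$ of an optimal location. It must then be truthful for each fixed $\hat y$. It is *$\alpha$-consistent* if it achieves ratio $\alpha$ whenever the prediction is correct, and *$\beta$-robust* if it always achieves ratio $\beta$. The same definitions apply to *arbitrary advice*, where we assume only that each profile has some advice that counts as correct. A prediction of the entire profile is one example.

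### Best previous results

The model and the following results are due to Deligkas et al. [1]. I know of no later improvement.

- **Total cost, deterministic.** The optimal ratio is $\frac{n}{n-2z}$ for even $n$ and $\frac{n-1}{n-2z+1}$ for odd $n$.
- **Total cost, randomized.** For even $n$, a random choice between the two medians guarantees $\frac{n^2-2nz+2z}{(n-2z)(n-2z+2)}$ if $z\ge2$, and $\frac{n-1}{n-2}$ if $z=1$. For odd $n$, it was open whether randomization helps. Lower bounds were proved only for $(n,z)=(4,1)$ and $(5,2)$.
- **Total cost, with predictions.** For deterministic mechanisms and $n\ge3z$, the optimal robustness was determined at $\alpha=1$. For $n<3z$, deterministic mechanisms with finite robustness need $\alpha\ge z/(n-2z)$.
- **Maximum cost.** The optimal deterministic ratio is $2$, and a predicted location does not help deterministic mechanisms with finite robustness. A randomized lower bound of $2$ was proved only for $(n,z)=(3,1)$.
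- **Many outliers.** For $n/2\le z\le n-2$, no deterministic truthful mechanism has a finite ratio. The randomized analogue was conjectured.

### New results

**Theorem 1.** The optimal approximation ratio of truthful mechanisms for SC is exactly

$$\rho^*=\begin{cases}\dfrac{n-z}{n-2z}& n\text{ even},\\[3mm] \dfrac{z(n-z)}{z(n-2z)+1}& n\text{ odd}.\end{cases}$$

It is attained by a universally truthful lottery over order statistics.

When $z/n\to\tau\in(0,\frac12)$, the previous deterministic and randomized guarantees both tend to $1+\frac{2\tau}{1-2\tau}$. In contrast, $\rho^*\to1+\frac{\tau}{1-2\tau}$, so the loss is halved. For $n=100$ and $z=40$, the previous guarantees are $5$ and about $4.73$, while $\rho^*=3$.

For even $n$, Theorem 1 strictly improves the previous upper bound whenever $z\ge3$. For odd $n$, it shows that randomization helps exactly when $z\ge2$ and $n\ge2z+3$.

To state the result with predictions, define

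$$\varphi(j)=\frac{j-z}{n+z-2j},\qquad J=\{j\in\mathbb Z:\ z\le j\le n-z,\ |2j-n|<z\}.$$

**Theorem 2.** Let $1\le\alpha\le\beta<\infty$ and consider SC.

**(a)** A truthful, $\alpha$-consistent, $\beta$-robust mechanism exists if and only if

$$(\alpha-1)\varphi(j)+(\beta-1)\varphi(n-j)\ge1\qquad\text{for all }j\in J.\tag{$\star$}$$

Condition $(\star)$ is necessary even with arbitrary advice. When it holds, a universally truthful mechanism using only $\hat y$ outputs $Y$ with

$$\mathbb E\,\mathrm{SC}(Y,x)\le\min\{\alpha\,\mathrm{SC}(\hat y,x),\ \beta\,\mathrm{SC}^*(x)\}.\tag{1}$$

**(b)** A deterministic truthful, $\alpha$-consistent, $\beta$-robust mechanism using $\hat y$ exists if and only if

$$\max\{(\alpha-1)\varphi(j),\ (\beta-1)\varphi(n-j)\}\ge1\qquad\text{for all }j\in J.$$

**Theorem 3.**

**(a)** For all $1\le z<n/2$, the optimal ratio of truthful mechanisms for MC is $2$. Even with arbitrary advice, no truthful mechanism with finite robustness has consistency below $2$.

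**(b)** For $n/2\le z\le n-2$, no truthful mechanism has a finite ratio for SC or MC.

Part (a) answers Question 2 of [1], which asks whether another type of prediction helps for MC. Part (b) proves the conjecture about randomized mechanisms in Question 1 of [1].

**Theorem 4.** The optimal ratio $\rho^*$ and the characterization $(\star)$ for truthful mechanisms hold on every tree network. They also hold on every finite $\ell_1$-product of tree networks, including $(\mathbb R^d,\ell_1)$.

None of the lower bounds assumes anonymity.

**Ideas used from earlier work.** Lotteries over order statistics appear in [2, 3, 4] for other objectives. Clamping a prediction between order statistics comes from [1, 5]. Moving co-located agents one at a time is the partial group-strategyproofness argument of [6]. The lower bound starts by applying the triangle inequality to the two extreme agents, as in [1, 7]. The main new ingredients are the rank distribution below and a profile with geometrically spaced outliers that shows it is optimal among all truthful mechanisms.

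## 2. The rank distribution

For $\rho\ge1$ and $j\in\{0,\dots,n\}$, set

$$f_\rho(j)=\begin{cases}0& j\le z,\\ (\rho-1)\varphi(j)& z\le j<\frac{n+z}2,\\ +\infty& j\ge\frac{n+z}2,\end{cases}\qquad\qquad F_\rho(j)=\min\{1,f_\rho(j)\}.$$

The function $F_\rho(j)$ is nondecreasing in both $j$ and $\rho$, with $F_\rho(0)=0$ and $F_\rho(n)=1$. It will bound the probability of placing the facility in a half-line that contains $j$ agents.

**Lemma 5.** Condition $(\star)$ holds with $\alpha=\beta=\rho$ if and only if $\rho\ge\rho^*$.

*Proof.* Put $w=n-2z$ and $e=2j-n$. For $j\in J$,

$$\varphi(j)+\varphi(n-j)=\frac{w+e}{2(z-e)}+\frac{w-e}{2(z+e)}=\frac{wz+e^2}{z^2-e^2},$$

which increases with $|e|$.

- If $n$ is even, the minimum is at $e=0$. The condition becomes $\rho\ge1+z/w=\rho^*$.
- If $n$ is odd and $z\ge2$, the minimum is at $e=\pm1$. The condition becomes $\rho\ge1+\frac{z^2-1}{wz+1}=\rho^*$.
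- If $n$ is odd and $z=1$, then $J$ is empty and $\rho^*=1$. ∎

**Lemma 6.** If $(\star)$ holds, then $F_\alpha(j)+F_\beta(n-j)\ge1$ for all $0\le j\le n$.

*Proof.* For $j\in J$, this follows from $(\star)$. If $|2j-n|\ge z$, then $j$ or $n-j$ is at least $(n+z)/2$, so one term equals $1$. These two cases cover $z\le j\le n-z$.

Taking $j=z$ and $j=n-z$ now gives $F_\beta(n-z)=F_\alpha(n-z)=1$. The cases $j<z$ and $j>n-z$ follow by monotonicity. ∎

*Remark.* With $u=n+z-2j$ and $v=2z-u$, the inequality in $(\star)$ reads $\frac{\alpha-1}{u}+\frac{\beta-1}{v}\ge\frac{\alpha+\beta}{m}$. By Cauchy–Schwarz, $(\star)$ therefore follows from the single inequality

$$\left(\sqrt{\alpha-1}+\sqrt{\beta-1}\right)^2\ge\frac{2z}{n-z}(\alpha+\beta).$$

This is the exact limiting frontier when $n\to\infty$ and $z/n\to\tau\in(0,\frac13]$, because the admissible values of $u/z$ then become dense in $(0,2)$.

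## 3. Optimal mechanisms on the line

Removing a point $t$ cuts the line into two *sides*. The distance between two points is the measure of the set of cuts $t$ that separate them. For a side $H$, let $N(H)$ be the number of agents in $H$.

All random points in this section have finite support. We ignore the finitely many cuts that coincide with a point under discussion.

**Lemma 7.** Fix a point $c$ and a random point $Y$. Suppose that for every cut, the side $H$ not containing $c$ satisfies $\Pr[Y\in H]\le F_\rho(N(H))$. Then for every set $S$ of $m$ agents,

$$\mathbb E\,\mathrm{cost}_S(Y)\le\rho\,\mathrm{cost}_S(c).$$

*Proof.* Fix a cut. Let $s$ be the number of agents of $S$ in $H$, and let $\pi=\Pr[Y\in H]$. The cut separates $s$ agents of $S$ from $c$. The expected number of agents of $S$ that it separates from $Y$ is

$$(1-\pi)s+\pi(m-s)=s+\pi(m-2s).$$

If $m\le2s$, this is at most $s$. Otherwise $N(H)\le s+z<(n+z)/2$, and so

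$$\pi\le F_\rho(s+z)\le(\rho-1)\frac{s}{m-2s}.$$

In both cases $s+\pi(m-2s)\le\rho s$. Integrating over all cuts proves the lemma. ∎

### Upper bound in Theorem 1

Write $x_{(1)}\le\dots\le x_{(n)}$ for the sorted reports.

> **Rank lottery.** Draw $k\in\{1,\dots,n\}$ with $\Pr[k\le j]=F_{\rho^*}(j)$. Output $x_{(k)}$.

Each order statistic is truthful, so this mechanism is universally truthful.

A left side containing $j$ agents receives probability $F_{\rho^*}(j)$. A right side containing $j$ agents receives probability $1-F_{\rho^*}(n-j)$, which is at most $F_{\rho^*}(j)$ by Lemmas 5 and 6. Apply Lemma 7 with an optimal location $c$ and its optimal set $S$:

$$\mathbb E\,\mathrm{SC}(Y,x)\le\mathbb E\,\mathrm{cost}_S(Y)\le\rho^*\,\mathrm{SC}^*(x).\qquad∎$$

### Upper bounds in Theorem 2

**Lemma 8.** Let $\alpha\le\beta$, and suppose a function $p$ satisfies

$$1-F_\beta(n-j)\le p(j)\le F_\alpha(j)\qquad(0\le j\le n).\tag{2}$$

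Suppose also that

$$\Pr[Y\in H]=p(N(H))\quad\text{for every side $H$ not containing }\hat y.\tag{3}$$

Then for every point $c$ and every set $S$ of $m$ agents,

$$\mathbb E\,\mathrm{cost}_S(Y)\le\min\{\alpha\,\mathrm{cost}_S(\hat y),\ \beta\,\mathrm{cost}_S(c)\}.$$

In particular, (1) holds.

*Proof.* The first bound is Lemma 7 applied at $\hat y$ with $\rho=\alpha$.

For the second, take any side containing $j$ agents. If it avoids $\hat y$, its probability is $p(j)\le F_\alpha(j)\le F_\beta(j)$. If it contains $\hat y$, its probability is $1-p(n-j)\le F_\beta(j)$. So Lemma 7 applies at every $c$ with $\rho=\beta$.

To obtain (1), use $\mathrm{SC}(Y,x)\le\mathrm{cost}_S(Y)$ and optimize each of the two bounds separately. ∎

Assume $(\star)$ and put $p(j)=1-F_\beta(n-j)$. This function is nondecreasing, with $p(0)=0$ and $p(n)=1$. By Lemma 6 it satisfies (2), and hence $p\le F_\beta$.

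> **Random clamp.** Draw $U$ uniformly from $(0,1)$. Set
> $$k_-=\min\{j:F_\beta(j)\ge U\},\qquad k_+=\min\{j:p(j)\ge U\}.$$
> Output the point $Y$ of $[x_{(k_-)},x_{(k_+)}]$ nearest to $\hat y$.

Since $p\le F_\beta$, we have $1\le k_-\le k_+\le n$. We check (3).

- If $t<\hat y$ and $H=(-\infty,t)$, then $Y\in H$ exactly when $k_+\le N(H)$. This has probability $p(N(H))$.
- If $t>\hat y$ and $H=(t,\infty)$, then $Y\in H$ exactly when $k_->n-N(H)$. This has probability $1-F_\beta(n-N(H))=p(N(H))$.

Lemma 8 now gives (1), which implies $\alpha$-consistency and $\beta$-robustness.

For truthfulness, fix $U$. By the description above, $Y$ lies on a given side exactly when the number of reports on that side reaches a fixed threshold. An agent cannot increase the number of reports on her own side by lying. So every cut that separates her from $Y$ when she is truthful still does so when she lies. The mechanism is therefore universally truthful. This proves sufficiency in part (a).

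For part (b), the proof of Lemma 6 under the stronger hypothesis gives

$$\lfloor F_\alpha(j)\rfloor+\lfloor F_\beta(n-j)\rfloor\ge1\qquad(0\le j\le n).$$

Run the same construction with $\lfloor F_\beta\rfloor$ in place of $F_\beta$. Then $p(j)=1-\lfloor F_\beta(n-j)\rfloor$ satisfies (2) and $p\le\lfloor F_\beta\rfloor$. The ranks $k_\pm$ no longer depend on $U$, so the mechanism is deterministic. ∎

## 4. Matching lower bounds

The randomized lower bounds work in any metric space that contains an isometric copy of an interval of positive length. We rescale the metric so that this interval contains all the locations used below, and identify its points with real numbers. The facility may lie anywhere in the space.

**Lemma 9 (collapsing a group).** Let $M$ be truthful. Suppose $k$ agents in $x$ are located at $t_1\ge\dots\ge t_k\ge c$. Let $x'$ be obtained by moving all of them to $c$. Then

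$$\mathbb E\,d(M(x),t_1)\le|t_1-c|+\mathbb E\,d(M(x'),c).$$

The same holds if $t_1\le\dots\le t_k\le c$.

*Proof.* Put $t_{k+1}=c$. For $1\le i\le k$, let $x^i$ be obtained from $x$ by placing the first $i$ of these agents at $t_i$. Thus $x^1=x$. Put $x^{k+1}=x'$.

To pass from $x^i$ to $x^{i+1}$, move $i$ agents from $t_i$ to $t_{i+1}$, one at a time. Each move is a possible misreport by an agent whose true location is $t_i$. It therefore cannot reduce the expected distance from the facility to $t_i$. Hence

$$\mathbb E\,d(M(x^i),t_i)\le\mathbb E\,d(M(x^{i+1}),t_i)\le|t_i-t_{i+1}|+\mathbb E\,d(M(x^{i+1}),t_{i+1}).$$

Chaining these inequalities proves the lemma. ∎

The function $\mathrm{SC}(\cdot,x)$ is not convex. A mechanism might therefore meet its incentive constraints cheaply by occasionally placing the facility among the outliers. The next lemma shows that geometrically spaced outliers prevent this. Set $K=4m^2$.

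**Lemma 10.** Let $0\le a<b$ be integers with $a+b=m$, and let $0<\delta\le1$. Suppose a profile $x$ consists of:

- $b$ agents at a point $c$;
- $a$ agents at a point at distance $\delta$ from $c$;
- $z$ *remote* agents, at distances $K,K^2,\dots,K^z$ from $c$.

Then $c$ is optimal and $\mathrm{SC}^*(x)=a\delta$. Moreover, every random point $Y$ with $\mathbb E\,\mathrm{SC}(Y,x)\le\rho\,\mathrm{SC}^*(x)$ satisfies

$$\mathbb E\,d(Y,c)\le(\rho-1)\frac{a\delta}{b-a}.$$

*Proof.* If $a=0$, then $c$ is the only point of cost zero, so $Y=c$ almost surely.

Now let $a\ge1$, so that $b-a\le m-2$. Since $\mathrm{SC}(c,x)\le a\delta$, all the claims follow once we show that

$$\mathrm{cost}_S(y)\ge a\delta+(b-a)r,\qquad\text{where } r=d(y,c),\tag{4}$$

for every point $y$ and every set $S$ of $m$ agents.

*Case 1: $S$ contains no remote agent.* The triangle inequality gives $\mathrm{cost}_S(y)\ge a(\delta-r)+br$, which is (4).

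*Case 2: $S$ contains a remote agent and $r\le2m$.* Since $m>z$, the set $S$ also contains a non-remote agent. These two agents are at least $K-1$ apart. Therefore

$$\mathrm{cost}_S(y)\ge4m^2-1\ge m+2m^2\ge a\delta+(b-a)r.$$

*Case 3: $r>2m$.* We have $d(y,x_i)\ge|r-d(c,x_i)|$. This is at least $(1-\frac1{2m})r$ unless

$$d(c,x_i)\in\left(\frac r{2m},\,2r\right).$$

The left endpoint exceeds $1$, so only remote agents can be exceptions. The ratio of the endpoints is $4m\le K$, so there is at most one exception. Consequently

$$\mathrm{cost}_S(y)\ge(m-1)\left(1-\frac1{2m}\right)r\ge(m-2)r+\frac r2\ge(b-a)r+a\delta.\qquad∎$$

### Necessity in Theorem 2(a) and the lower bound in Theorem 1

Fix $j\in J$. Consider the following three profiles, in which each agent keeps her group.

| Profile | $z$ agents | $j-z$ agents | $n-j-z$ agents | $z$ agents |
|---|---|---|---|---|
| $D$ | $1-K^z,\dots,1-K$ | $0$ | $1$ | $K,\dots,K^z$ |
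| $A$ | $1-K^z,\dots,1-K$ | $0$ | $1$ | $1$ |
| $B$ | $0$ | $0$ | $1$ | $K,\dots,K^z$ |

Take a truthful mechanism that is $\alpha$-consistent and $\beta$-robust. Fix advice that is correct for $A$, and use this same advice on all profiles. This gives a truthful mechanism $M$ with ratio at most $\alpha$ on $A$ and at most $\beta$ on $B$.

Apply Lemma 10 with $\delta=1$. For $A$, take $(c,a,b)=(1,\,j-z,\,n-j)$. For $B$, take $(c,a,b)=(0,\,n-j-z,\,j)$. In both cases $0\le a<b$, because $j\in J$. We obtain

$$\mathbb E\,d(M(A),1)\le(\alpha-1)\varphi(j),\qquad \mathbb E\,d(M(B),0)\le(\beta-1)\varphi(n-j).\tag{5}$$

Lemma 9, applied to each of the two outer groups of $D$, gives

$$\begin{aligned}\mathbb E\,d(M(D),K^z)&\le K^z-1+\mathbb E\,d(M(A),1),\\ \mathbb E\,d(M(D),1-K^z)&\le K^z-1+\mathbb E\,d(M(B),0).\end{aligned}\tag{6}$$

By the triangle inequality, the left sides of (6) sum to at least $2K^z-1$. Therefore

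$$\mathbb E\,d(M(A),1)+\mathbb E\,d(M(B),0)\ge1.$$

Together with (5), this proves $(\star)$.

A $\rho$-approximate mechanism without advice is both $\rho$-consistent and $\rho$-robust. Lemma 5 then gives $\rho\ge\rho^*$. This completes the proofs of Theorems 1 and 2(a). ∎

### Necessity in Theorem 2(b)

Let $M$ be deterministic and work on the line. Fix $j\in J$ and $\hat y=1$, and put $y=M(D)$.

If $y\le0$, then (6) gives $|M(A)-1|\ge1$, so $(\alpha-1)\varphi(j)\ge1$ by (5).

If $y\ge1$, then (6) gives $|M(B)|\ge1$, so $(\beta-1)\varphi(n-j)\ge1$ by (5).

If $0<y<1$, move the agents at $0$ to $y$, one at a time. The outcome stays at $y$, since otherwise the agent just moved would gain by reporting $0$. Next move the rightmost group to $1$, and call the resulting profile $A'$. Lemma 9 gives

$$|M(A')-1|\ge1-y.$$

Lemma 10 applies to $A'$ with $c=1$ and $\delta=1-y$. It shows that $\hat y$ is correct for $A'$, and hence that

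$$|M(A')-1|\le(\alpha-1)\varphi(j)(1-y).$$

So again $(\alpha-1)\varphi(j)\ge1$. ∎

## 5. Proof of Theorem 3

**(a)** The mechanism $x\mapsto x_{(z+1)}$ is truthful and $2$-approximate for MC [1].

For the lower bound, let $L\ge1$. Let $x$ have $z$ agents at $-L$, $n-2z$ agents at $0$, and $z$ agents at $1$. Then $\mathrm{MC}^*(x)=1/2$. Fix advice that is correct for $x$. Let $M$ be the resulting truthful mechanism, which has a finite ratio by robustness.

If the left group moves to $0$, then $0$ is the only point of cost zero, so $M$ must output it. Lemma 9 therefore gives

$$\mathbb E\,d(M(x),-L)\le L.\tag{7}$$

Put $\lambda=L/(L+2)$. We claim that for every $y$, with $r=d(y,-L)$,

$$\mathrm{MC}(y,x)\ge\lambda(L+1-r).\tag{8}$$

Let $S$ be a set of $m$ agents. If $S$ contains an agent at $1$, its maximum distance from $y$ is at least $\max\{0,L+1-r\}\ge\lambda(L+1-r)$. Otherwise $S$ consists of all the agents at $-L$ and $0$. Its maximum distance from $y$ is then at least

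$$\max\{L/2,\ L-r\}\ge(1-\lambda)\frac L2+\lambda(L-r)=\lambda(L+1-r).$$

This proves (8). Combining (7) and (8),

$$\mathbb E\,\mathrm{MC}(M(x),x)\ge\lambda=\frac{2L}{L+2}\,\mathrm{MC}^*(x).$$

Letting $L\to\infty$ proves the lower bound.

**(b)** Here $2\le m\le n/2$. Place $m$ agents at $0$, $m$ agents at $1$, and any remaining agents at the distinct points $3,4,\dots$. The only points of cost zero are $0$ and $1$. A mechanism with finite ratio therefore outputs $1$ with some probability $q$, and outputs $0$ otherwise.

Move one agent from $1$ to $2$. Now $0$ is the only point of cost zero, so she pays $2$. By reporting $1$ she would pay $2-q$ in expectation. Truthfulness forces $q=0$.

Moving one agent from $0$ to $-1$ instead forces $q=1$ in the same way. This is a contradiction. ∎

## 6. Proof of Theorem 4

A *tree network* is a finite tree with at least one edge, whose edges are intervals of positive length. Leaf edges may be infinite rays, so the line is an example. Agents and the facility may be located anywhere on the edges.

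Trees and their products contain isometric intervals, so the randomized lower bounds of Section 4 apply. It remains to construct mechanisms.

On a tree, an interior point of an edge again has two sides. Distance is again the measure of the separating cuts. So Lemmas 7 and 8 hold verbatim. To realize (3) at branch points, we need $p$ to be *superadditive*, meaning that $p(i)+p(j)\le p(i+j)$ whenever $i+j\le n$.

**Lemma 11.** If $\alpha\le\beta$ satisfy $(\star)$, there is a nonnegative superadditive function $p$ that satisfies (2), with $p(0)=0$ and $p(n)=1$.

*Proof.* For each $\rho$, the ratio $f_\rho(j)/j$ is nondecreasing in $j\ge1$. Hence $f_\rho$ is superadditive.

Put $F=F_{\rho^*}$ and $h=\lfloor n/2\rfloor$. We first show that

$$F(j)=f_{\rho^*}(j)\le j/n\qquad(0\le j\le h).\tag{9}$$

If $n$ is odd and $z=1$, then $\rho^*=1$ and these values are zero. Otherwise, the proof of Lemma 5 gives $f_{\rho^*}(h)+f_{\rho^*}(n-h)=1$. Monotonicity of $f_{\rho^*}(j)/j$ then gives $f_{\rho^*}(h)\le h/n$, and (9) follows. For even $n$, we also get $F(n/2)=1/2$.

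Define

$$G(j)=\begin{cases}F(j)& j\le h,\\ 1-F(n-j)& j>h.\end{cases}$$

Then $G(j)+G(n-j)=1$ for all $j$. Also $G\le F$, by Lemmas 5 and 6.

Superadditivity of $G$ is equivalent to

$$G(i)+G(j)+G(k)\le1\qquad\text{whenever }i+j+k=n.$$

If $i,j,k\le h$, this follows from (9). Otherwise, say $k>h$. Then $i+j\le h$, so (9) and the superadditivity of $f_{\rho^*}$ give $G(i)+G(j)\le G(i+j)=1-G(k)$.

Now set $p=\min\{G,f_\alpha\}=\min\{G,F_\alpha\}$. A minimum of superadditive functions is superadditive. Clearly $p(0)=0$, $p(n)=1$ and $0\le p\le F_\alpha$.

It remains to check the lower bound in (2). Lemma 6 gives $F_\alpha(j)\ge1-F_\beta(n-j)$. Since $(\star)$ also holds for the pair $(\beta,\beta)$, Lemma 5 gives $\beta\ge\rho^*$. Hence

$$G(j)=1-G(n-j)\ge1-F(n-j)\ge1-F_\beta(n-j).\qquad∎$$

> **Tree mechanism.** Take the subtree spanned by $\hat y$ and the reports, rooted at $\hat y$. Its vertices are $\hat y$, the reports and the branch points. Let $n_v$ be the number of reports at or below $v$. Output $v$ with probability
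> $$p(n_v)-\sum_{v'\text{ child of }v}p(n_{v'}).$$

These numbers are nonnegative by Lemma 11. Their sum over a vertex $v$ and its descendants telescopes to $p(n_v)$. In particular, they total $p(n)=1$, and (3) holds for cuts inside the spanned subtree. For any other cut, the side avoiding $\hat y$ contains no agents and has probability $0=p(0)$. Lemma 8 now gives (1).

For truthfulness, note that $p$ is nondecreasing. By (3), the probability of each side is a nondecreasing function of the number of reports on it. A lie therefore cannot reduce the probability that a given cut separates the liar from the facility. Integrating over cuts shows that the mechanism is truthful.

Without a prediction, fix $\hat y$ arbitrarily in advance and take $\alpha=\beta=\rho^*$.

On an $\ell_1$-product of trees, run the mechanism in each factor. Costs add over factors, so truthfulness is preserved. Lemma 8 holds for every set $S$ and every comparison point. We can therefore apply it with the same $S$ in all factors and sum, which gives (1) on the product. ∎
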